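\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\po}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\mdiv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\W}{\mathbf{W}}
\newcommand{\loc}{\textup{loc}}

\begin{document}
\title[The singular set of an exponential PDE]{Sharp regularity and the singular set for an exponential PDE in crystal surface models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem for $-\Delta\rho+au=f$, where $\rho=e^{-\mdiv(|\nabla u|^{p-2}\nabla u+\beta_0|\nabla u|^{-1}\nabla u)}$. Xu constructed a weak solution whose singular set has Lebesgue measure zero. For every $p>1$, every bounded $f$ and every bounded Lipschitz domain in $\RN$, we show that weak solutions exist and that all of them have $u$ and $\Delta\rho$ bounded. The singular set is the zero set of $\rho$, and $\rho$ vanishes there at least quadratically. If $f$ is H\"older continuous, then $\rho$ is locally $C^{1,1}$. We also determine exactly which sets are singular sets, by a Wolff potential condition of Carleson type. Examples show that the results are sharp. In particular, the singular set can have Hausdorff dimension $N$ even when $f$ is smooth and the solution is unique.
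\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\Omega$ is a bounded Lipschitz domain in $\RN$, $N\ge2$, with outward normal $\nu$. Our subject is the problem
\begin{align}
-\Delta e^{-\mdiv(\partial_zE(\nabla u))}+au&\ni f\quad\text{in }\Omega,\label{p1}\\
\nabla e^{-\mdiv(\partial_zE(\nabla u))}\cdot\nu\ni0,\qquad \nabla u\cdot\nu&=0\quad\text{on }\po,\label{p2}
\end{align}
under the hypotheses
\begin{enumerate}
\item[(H1)] $E(z)=\frac1p|z|^p+\beta_0|z|$ with $p>1$ and $\beta_0\ge0$;
\item[(H2)] $a\in(0,\infty)$ and $f\in L^\infty(\Omega)$.
\end{enumerate}
The subdifferential $\partial_zE(z)$ equals $|z|^{p-2}z+\beta_0z/|z|$ for $z\ne0$, and it is the closed ball of radius $\beta_0$ for $z=0$.

Equation \eqref{p1} is one implicit time step for $\partial_tu\in\Delta e^{-\mdiv(\partial_zE(\nabla u))}$, which models the relaxation of a crystal surface \cite{LLMM}. Here $u$ is the height, the exponent $\mu=-\mdiv(\partial_zE(\nabla u))$ is the chemical potential, and $\rho=e^\mu$ is the density of adatoms.

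Liu and Xu \cite{LX} found that $\mu$ can be a measure with a singular part, even for $p=2$ and $\beta_0=0$; see also \cite{GLL}. For $\beta_0=0$ the stationary problem was treated in \cite{X1}, and the evolution problem with $1<p\le 2$ in \cite{PX}. The work closest to ours is Xu's paper \cite{X}. As there, a point of $\Omega$ is called \emph{regular} if $\nabla u$ and $\mu$ are bounded functions near it, and \emph{singular} otherwise. For $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ and a convex or $C^2$ domain, Xu constructs a weak solution whose singular set is Lebesgue null. At each of its singular points, $\int_{B_R(x_0)}\rho\,dx=o(R^{N+2-\ve})$ for all $\ve\in(0,2)$. That paper bounds $u$ globally only from above, and it gives no estimate for the Hausdorff dimension of the singular set.

Our method rests on a lower bound for $u$. If $u$ is very negative on average in a ball of radius $r$, then $\rho$ is strongly superharmonic, and this forces $\rho\ge r^2$ in that ball. The exponent is then at least $2\ln r$ there, which is too mild to let $u$ fall much further. A stopping time argument turns this into an $L^\infty$ bound.

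We use the following notion of solution, in which $\mu=\ln\rho\,dx-m$.

\begin{defn}\label{def}
A triplet $(u,\rho,\varphi)$ is a weak solution of \eqref{p1}--\eqref{p2} if:
\begin{enumerate}
\item[(D1)] $u\in W^{1,p}(\Omega)$, $\rho\in W^{1,2}(\Omega)$, $\rho\ge0$, $\ln\rho\in L^1(\Omega)$, and $\varphi$ is a measurable vector field with $|\varphi|\le1$ and $\varphi\cdot\nabla u=|\nabla u|$ a.e.;
\item[(D2)] $\io\nabla\rho\cdot\nabla\xi\,dx=\io(f-au)\xi\,dx$ for all $\xi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$;
\item[(D3)] there is a finite measure $m\ge0$ on $\ob$, vanishing on each relatively open set where $\rho$ has a positive essential infimum, such that $\sigma=|\nabla u|^{p-2}\nabla u+\beta_0\varphi$ satisfies
$$\io\sigma\cdot\nabla\xi\,dx=\io\xi\ln\rho\,dx-\int_{\ob}\xi\,dm\quad\text{for all Lipschitz }\xi.$$
\end{enumerate}
\end{defn}
Condition (D3) says that the singular part of the exponent is negative and sits where $\rho=0$. This sign is not recorded in \cite[Definition 1.1]{X}.

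The Wolff potential of a measure $\omega\ge0$ on $\ob$ is
$$\W_r^\omega(x)=\int_0^r\big(s^{p-N}\omega(B_s(x))\big)^{\frac1{p-1}}\frac{ds}s .$$
For a set $F$ let $d_F=\operatorname{dist}(\cdot,F)$, and let $\lambda_F$ be the measure $\ln^+(1/d_F)\,dx$ on $\Omega$, with $\lambda_\emptyset=0$.

\begin{thm}[Main theorem]\label{main}
Under \textup{(H1)--(H2)}, problem \eqref{p1}--\eqref{p2} has a weak solution. Every weak solution has the following properties, where $c=c(N,p,\beta_0,a,\Omega,\|f\|_\infty)$.
\begin{enumerate}
\item[(i)] $\|u\|_\infty+\|\nabla u\|_p+\|\rho\|_\infty+\|\Delta\rho\|_\infty\le c$, and $\rho\in C(\ob)\cap W^{2,q}_\loc(\Omega)$ for all $q<\infty$.
\item[(ii)] The singular set is $\Sigma=\{x\in\Omega:\rho(x)=0\}$, and $\rho\le c\,d_\Sigma^2$. Moreover, $u\in C^1(\Omega\setminus\Sigma)$ and $\sqrt\rho\,|\nabla u|\in L^\infty_\loc(\Omega)$.
\item[(iii)] If $f$ is locally H\"older continuous, then $\rho\in C^{1,1}_\loc(\Omega)$.
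\item[(iv)] $\W_1^{\lambda_\Sigma}\le c$ on $\ob$. In particular, $\Sigma$ has zero Hausdorff measure for the gauge $r^N\ln(1/r)$.
\end{enumerate}
Conversely, if $F$ is relatively closed in $\Omega$ and $\W_1^{\lambda_F}$ is bounded on $\ob$, then $F$ is the singular set of a weak solution for some $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$.
\end{thm}

Thus the singular sets are exactly the relatively closed sets $F$ for which $\W_1^{\lambda_F}$ is bounded. For $p>N$ this means $\io\ln^+(1/d_F)\,dx<\infty$, the $N$-dimensional form of Carleson's condition \cite{C}; see \cite{IN} for its role in another elliptic equation. Part (ii) gives $\int_{B_R(x_0)}\rho\,dx\le cR^{N+2}$ at singular points, which removes the $\ve$ in \cite{X}. If $\po$ is $C^2$, then (i) yields $\rho\in W^{2,q}(\Omega)$ for all $q<\infty$, and our solutions have all the properties listed in \cite[Definition 1.1]{X}. On rougher domains we claim second derivative bounds only in the interior.

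The next theorem shows that these conclusions are sharp. In each part $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$, as in \cite{X}.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(a)] For each $\ve>0$ there is a weak solution whose singular set has positive Hausdorff measure for the gauge $r^N\ln^{1+\ve}(1/r)$. There is also one with $\rho\ge|x-x_0|^2/c$ near a singular point $x_0$.
\item[(b)] Let $\beta_0>0$. There is $f\in C_c^\infty(\Omega)$ such that, for every $a>0$, some weak solution has a singular set of Hausdorff dimension $N$. For small $a$, all weak solutions with this $f$ have the same $u$ and $\rho$.
\item[(c)] If $p\le N$, there is a weak solution with $u$ discontinuous.
\item[(d)] If $p=2$ and $N\ge3$, there is a weak solution with $f\in C^{0,\kappa}_\loc(\Omega)$ for all $\kappa<1$ and $\rho\notin C^2(\Omega)$.
\end{enumerate}
\end{thm}

By (b), one cannot lower the dimension by choosing a better solution. We do not settle uniqueness in general. Nor do we decide whether (iii) can be improved to $C^2$ in the cases $p\le N$ not covered by (d).

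For $p=2$ and $\beta_0=0$ the problem reads $\Delta^2\rho+a\ln\rho+\Delta f=am$, a biharmonic obstacle problem with a logarithmic term. Parts (i) and (iii) are therefore nonlinear counterparts of the regularity theorems of Frehse \cite{F} and Caffarelli and Friedman \cite{CF}, whose proofs rely on linearity. From \cite{X1,X} we take the regularization by $\tau\ln\rho$ and the idea of bounding $\rho$ from below by an inequality of weak Harnack type.

Section 2 gathers known tools, and Section 3 contains three key lemmas. Theorem \ref{main} is proved in Section 4 and Theorem \ref{sharp} in Section 5.

\section{Preliminaries}
We write $\Omega_r(x)=\Omega\cap B_r(x)$ and $N'=\frac N{N-1}$. Suprema and infima of measurable functions are essential ones. We have $|\Omega_r(x)|\ge r^N/c$ for $x\in\ob$ and $r\le1$, and
\begin{equation}\label{sob}
\|\xi-k\|_{N'}\le c_\Omega\|\nabla\xi\|_1\quad\text{for every median $k$ of $\xi\in W^{1,1}(\Omega)$}.
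\end{equation}
Equations include the Neumann condition unless stated otherwise. Thus $\Delta\rho\in L^1(\Omega)$ is defined as in (D2). Likewise, $-\mdiv\sigma\le\omega$ in $\ob\cap B$ means that $\io\sigma\cdot\nabla\xi\,dx\le\int\xi\,d\omega$ for all Lipschitz $\xi\ge0$ supported in the ball $B$.

A pair $(w,\sigma)$ is called \emph{admissible} if $w\in W^{1,p}(\Omega)$ and
$$\sigma\cdot\nabla w\ge|\nabla w|^p,\qquad|\sigma|\le|\nabla w|^{p-1}+\beta_0\quad\text{a.e.}$$
The pair $(u,\sigma)$ in Definition \ref{def} is admissible, and so is $(k-u,-\sigma)$ for any constant $k$.

\begin{lem}\label{heat}
Let $0\le\rho\in W^{1,2}(\Omega)$ with $\Delta\rho\in L^1(\Omega)$, and let $H\ge0$ be a constant.
\begin{enumerate}
\item[(a)] If $-\Delta\rho+\rho\ge v-H$ with $0\le v\in L^1(\Omega)$, then $\|\rho\|_1\le c(\inf\rho+H)$. Moreover, for $x\in\ob$ and $r\le1$,
$$\rho\ge r^2\Big(\frac1c\fint_{\Omega_r(x)}v\,dy-H\Big)\quad\text{a.e. in }\Omega_r(x).$$
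\item[(b)] If $|\Delta\rho|\le H$, then $\rho\in C(\ob)$ and $\rho(x)\le c(\rho(y)+H|x-y|^2)$ for $x,y\in\ob$. A family of such functions with $H$ and $\|\rho\|_1$ bounded is precompact in $C(\ob)$.
\end{enumerate}
\end{lem}
\begin{proof}
The Neumann heat semigroup $P_t$ has a kernel $k_t$ that is continuous on $\ob\times\ob$. On bounded time intervals it satisfies \cite{BH,GS}
$$c^{-1}t^{-N/2}e^{-c|x-y|^2/t}\le k_t(x,y)\le ct^{-N/2}e^{-|x-y|^2/(ct)}.$$
Testing with $P_s\xi$ and integrating in $s$ gives, for $\kappa\in\{0,1\}$,
$$\rho=e^{-\kappa t}P_t\rho+\int_0^te^{-\kappa s}P_s(\kappa\rho-\Delta\rho)\,ds .$$
For (a) take $\kappa=1$, so that $\rho\ge e^{-t}P_t\rho+\int_0^te^{-s}P_sv\,ds-Ht$. The choice $t=1$ gives the first bound. The choice $t=r^2$ gives the second, because $k_s\ge r^{-N}/c$ on $\Omega_r(x)\times\Omega_r(x)$ when $r^2/2\le s\le r^2$.

For (b) take $\kappa=0$, so that $\|\rho-P_t\rho\|_\infty\le Ht$. This gives continuity and precompactness. For $t=|x-y|^2$ we have $k_t(x,\cdot)\le ck_{ct}(y,\cdot)$, and the inequality follows.
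\end{proof}

\begin{lem}\label{stam}
If $(w,\sigma)$ is admissible and $-\mdiv\sigma\le g\in L^N(\Omega)$ in $\ob$, then
$$\sup w\le c\big(\|w\|_1+\|g\|_N^{1/(p-1)}\big).$$
\end{lem}
\begin{proof}
Let $k\ge2\fint_\Omega|w|$, $\xi=(w-k)^+$ and $A_k=\{w>k\}$. Then $0$ is a median of $\xi$, and $\|\nabla\xi\|_p^p\le\|g\|_N\|\xi\|_{N'}$. By \eqref{sob} and H\"older's inequality, $\|\xi\|_{N'}\le c\|g\|_N^{1/(p-1)}|A_k|$. Hence $(l-k)|A_l|^{1/N'}\le c\|g\|_N^{1/(p-1)}|A_k|$ for $l>k$. Since $N'>1$, Stampacchia's iteration gives the result.
\end{proof}

The next three lemmas are known.

\begin{lem}[{\cite[Chapters 3 and 6]{HKM}, \cite[Theorem 1.6]{KM}}]\label{km}
Let $1<p<n$, and let $\mathcal A(X,\zeta)=(M(X)\zeta\cdot\zeta)^{\frac{p-2}2}M(X)\zeta$, where $M$ is a measurable, symmetric, bounded and uniformly positive definite matrix field. Let $U\in W^{1,p}(B_{3s}(X_0))$, where $B_{3s}(X_0)\subset\mathbb R^n$, and put $\omega=-\mdiv\mathcal A(X,\nabla U)$ in the sense of distributions.
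\begin{enumerate}
\item[(a)] If $\omega\le0$, then $\sup_{B_{2s}}U\le c\fint_{B_{3s}}U^+$.
\item[(b)] If $\omega=0$, then $U$ is H\"older continuous in $B_s$, with norm bounded in terms of $s$ and $\|U\|_{L^1(B_{3s})}$.
\item[(c)] If $\omega\ge0$ and $U\ge0$, then $U_*(X)=\operatorname{ess\,liminf}_{Y\to X}U(Y)$ equals $U$ a.e., and
$$c^{-1}\W_s^\omega(X_0)\le U_*(X_0)\le c\big(\inf_{B_s}U+\W_{2s}^\omega(X_0)\big),$$
where the potentials are formed in dimension $n$.
\end{enumerate}
The constants and the H\"older exponent depend only on $n$, $p$ and the ellipticity bounds.
\end{lem}

\begin{lem}[\cite{T1,T2}; \cite{D} for $\beta_0=0$]\label{tsu}
Let $u\in W^{1,p}(B_{2r})$ with $r\le1$. Suppose that $\sigma\in\partial_zE(\nabla u)$ a.e. and that $-\mdiv\sigma=g\in L^\infty(B_{2r})$ in distributions. Then $u\in C^1(B_{2r})$ and
$$\sup_{B_{r/2}}|\nabla u|\le c\Big(1+(r^{1/2}\|g\|_\infty)^{\frac1{p-1}}+r^{-N/p}\|\nabla u\|_{L^p(B_r)}\Big).$$
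\end{lem}

\begin{lem}\label{var}
\begin{enumerate}
\item[(a)] \textup{\cite{ET}} Let $\mu\in(W^{1,p}(\Omega))^*$ annihilate the constants. Then $\io E(\nabla u)\,dx-\langle\mu,u\rangle$ has a unique minimizer $u$ of mean zero, and $-\mdiv\sigma=\mu$ for some $\sigma$ with $\sigma\in\partial_zE(\nabla u)$ a.e.
\item[(b)] \textup{(Wolff's inequality, \cite[Section 4.5]{AH})} A finite measure $\omega\ge0$ on $\ob$ with $\W_1^\omega$ bounded on $\ob$ belongs to $(W^{1,p}(\Omega))^*$.
\end{enumerate}
\end{lem}

We record two more facts. First, if $g\ge0$ lies in $L^q(\Omega)$ for all $q<\infty$, then $\W_1^{g\,dx}$ is bounded, by H\"older's inequality. Second, every compact set $K\neq\emptyset$ has a regularized distance $\tilde d_K$, comparable to $d_K$, with $|D^j\tilde d_K|\le c_jd_K^{1-j}$ off $K$ \cite[Chapter VI]{S}. Thus $\tilde d_K^{\,4}\in C^3(\RN)$, and its gradient vanishes on $K$.

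\section{Three key lemmas}
The first lemma transfers Lemma \ref{km} to admissible pairs, up to the boundary. The proof combines three standard devices: reflection, extra variables, and frozen coefficients.

\begin{lem}\label{local}
There are $r_0,\theta\in(0,1)$ and $c$, depending only on $N,p,\beta_0,\Omega$, with the following property. Let $(w,\sigma)$ be admissible, $x\in\ob$, $0<r\le r_0$ and $0\le b\le1/r$. The hypotheses below are imposed in $\ob\cap B_r(x)$.
\begin{enumerate}
\item[(a)] If $w\ge0$ and $-\mdiv\sigma\le b$, then $\sup_{\Omega_{\theta r}(x)}w\le c\big(\fint_{\Omega_r(x)}w\,dy+r\big)$.
\item[(b)] If $-\mdiv\sigma=g$ with $|g|\le b$, then $w$ is H\"older continuous in $\Omega_{\theta r}(x)$, with norm bounded in terms of $r$ and $\|w\|_1$.
\item[(c)] If $w\ge0$ and $-\mdiv\sigma=\omega-b$ for a measure $\omega\ge0$, then $w_*=w$ a.e. and
$$c^{-1}\W^\omega_{\theta r}(x)-r\le w_*(x)\le c\Big(\inf_{\Omega_{\theta r}(x)}w+\W_r^\omega(x)+r\Big).$$
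\end{enumerate}
\end{lem}
\begin{proof}
Choose $r_0$ so that either $B_{r_0}(x)\subset\Omega$, or $\Omega$ coincides in $B_{r_0}(x)$, after a rotation, with a Lipschitz epigraph $\{y_N>\gamma(y')\}$. In the first case no reflection is needed. In the second, $\mathcal Ry=(y',2\gamma(y')-y_N)$ is a measure preserving involution that fixes the graph. If $L$ is its Lipschitz constant, then $|\mathcal Ry-x|\le L|y-x|$ for $y$ on or below the graph.

For $y\in B_{r/L}(x)\setminus\Omega$ put $w(y)=w(\mathcal Ry)$ and $\sigma(y)=D\mathcal R(y)^{-1}\sigma(\mathcal Ry)$. Admissibility is preserved up to constants. For $\xi\in C_c^\infty(B_{r/L}(x))$ we have
$$\int\sigma\cdot\nabla\xi\,dy=\io\sigma\cdot\nabla(\xi+\xi\circ\mathcal R)\,dy.$$
So the hypotheses hold in distributions in $B_{r/L}(x)$, with $g$ reflected evenly and $\omega$ replaced by $\tilde\omega=\omega+\mathcal R_\#\omega$. Note that $\omega(B_s(x))\le\tilde\omega(B_s(x))\le2\omega(B_{Ls}(x))$.

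Fix an integer $n>\max\{p,N+1\}$ and write $X=(y,t,t')\in\RN\times\mathbb R\times\mathbb R^{n-N-1}$. Let $g=b$ in case (a) and $g=-b$ in case (c). In the ball of radius $r/L$ about $X_0=(x,0,0)$ define
$$U=w(y)+t+r,\qquad Z=\big(\sigma(y),\,2+tg(y),\,0\big).$$
Then $-\mdiv Z$ is nonpositive in case (a), zero in case (b), and equal to $\tilde\omega\otimes dt\,dt'$ in case (c). Since $|tg|\le1$ and $|\nabla U|\ge1$, we have
$$Z\cdot\nabla U\ge|\nabla U|^p/c,\qquad|Z|\le c|\nabla U|^{p-1}.$$
Put $e=\nabla U$, $\zeta=(Z\cdot e)^{(2-p)/p}Z$, and
$$M=\frac{\zeta\otimes\zeta}{\zeta\cdot e}+I-\frac{e\otimes e}{|e|^2}.$$
As $\zeta\cdot e\ge|e|^2/c$ and $|\zeta|\le c|e|$, the matrix $M$ is bounded and uniformly positive definite. Also $Me=\zeta$, whence $(Me\cdot e)^{(p-2)/2}Me=Z$.

We can therefore apply Lemma \ref{km} with $s=r/(3L)$. The mass that $\tilde\omega\otimes dt\,dt'$ gives to $B_s(X_0)$ lies between constant multiples of $s^{n-N}\tilde\omega(B_{s/2}(x))$ and $s^{n-N}\tilde\omega(B_s(x))$, at every radius $s$. All three assertions follow with $\theta=1/(6L)$.
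\end{proof}

The second lemma is the heart of the paper. It assumes only a differential inequality for $\rho$, so it also covers the approximate problems.

\begin{lem}\label{key}
Let $0<\alpha\le a$ and $A\ge0$. Let $(u,\sigma)$ be admissible with $\io u\,dx=0$. Suppose that $0\le\rho\in W^{1,2}(\Omega)$, that $\ln\rho,\Delta\rho\in L^1(\Omega)$, and that
$$-\Delta\rho+\rho\ge-A-\alpha u,\qquad-\mdiv\sigma=\ln\rho-m,$$
with $m$ as in \textup{(D3)}. Then
$$\alpha\|u\|_\infty+\alpha\|\nabla u\|_p^p+\alpha^{1/p}\sup u+\|\rho\|_1+\|\ln\rho\|_1+m(\ob)\le c(N,p,\beta_0,a,\Omega,A).$$
\end{lem}
\begin{proof}
Since $\ln^+\rho\in L^N(\Omega)$, Lemma \ref{stam} shows that $S=\sup u\ge0$ is finite. Put $w=S-u\ge0$ and $T=1+\alpha S$. Then
\begin{equation}\label{k1}
-\Delta\rho+\rho\ge\alpha w-(A+1)T .
\end{equation}
The test function $1$ gives $\io\ln^-\rho\,dx+m(\ob)=\io\ln^+\rho\,dx$. In particular $\inf\rho\le1$, since otherwise $m=0$ and the left side would vanish. Lemma \ref{heat}(a) now yields $\|\rho\|_1\le cT$. As $\ln^+\rho\le\ln T+c(\rho/T)^{1/N}$, we obtain
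\begin{equation}\label{k2}
\|\ln^+\rho\|_N+\|\ln\rho\|_1+m(\ob)\le c(1+\ln T).
\end{equation}

We next bound $w$. Let $\Lambda=c_1T$. Since $\alpha\fint_\Omega w\le T$, a large $c_1$ ensures that $\alpha\fint_{\Omega_{r_0}(x)}w<\Lambda$ for all $x\in\Omega$. By \eqref{k1} and Lemma \ref{heat}(a), a large $c_1$ also ensures that for $r\le r_0$
\begin{equation}\label{k3}
\alpha\fint_{\Omega_r(x)}w\,dy\ge\Lambda\quad\Longrightarrow\quad\rho\ge r^2\ \text{ a.e. in }\Omega_r(x).
\end{equation}
Let $x$ be a Lebesgue point of $w$ with $\alpha w(x)>\Lambda$. By continuity in $r$, there is $r\in(0,r_0)$ with $\alpha\fint_{\Omega_r(x)}w=\Lambda$. By \eqref{k3}, $m$ vanishes in $\ob\cap B_r(x)$, and there
$$-\mdiv(-\sigma)=-\ln\rho\le2\ln(1/r)\le1/r .$$
Lemma \ref{local}(a), applied to $(w,-\sigma)$, gives $\alpha w(x)\le c(\Lambda+\alpha r)\le cT$. Hence
\begin{equation}\label{k4}
\alpha\|u\|_\infty\le cT .
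\end{equation}

It remains to bound $T$. Approximate $u$ in $W^{1,p}(\Omega)$ by Lipschitz functions bounded by $\|u\|_\infty$, and use these as test functions. By \eqref{k2} and \eqref{k4},
$$\|\nabla u\|_p^p\le\|u\|_\infty\big(\|\ln\rho\|_1+m(\ob)\big)\le c\alpha^{-1}T(1+\ln T).$$
Lemma \ref{stam}, Poincar\'e's inequality and \eqref{k2} then give
$$S\le c\alpha^{-1/p}\big(T(1+\ln T)\big)^{1/p}+c(1+\ln T)^{1/(p-1)}.$$
Multiply by $\alpha\le a$. The right side is sublinear in $T$, so $T\le c$. All the asserted bounds follow.
\end{proof}

The third lemma produces solutions with prescribed $\rho$ and $m$.

\begin{lem}\label{real}
Let $0\le\rho\in W^{1,2}(\Omega)\cap C(\ob)$ with $\Delta\rho\in L^\infty(\Omega)$. Let $m\ge0$ be a finite measure carried by $\{\rho=0\}$. Assume that $m$ and $|\ln\rho|\,dx$ have bounded Wolff potentials on $\ob$, and that $\io\ln\rho\,dx=m(\ob)$. Then there are $u\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $\varphi$ such that $(u,\rho,\varphi)$ is a weak solution, with the measure $m$, for $f=au-\Delta\rho$.
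\end{lem}
\begin{proof}
Put $b=\ln^+\|\rho\|_\infty$ and $\omega=m+(b-\ln\rho)\,dx\ge0$. Then $\W_1^\omega$ is bounded, and $b\,dx-\omega$ has total mass zero. Lemma \ref{var} gives $u$ and $\sigma\in\partial_zE(\nabla u)$ with $-\mdiv\sigma=b-\omega$. By Lemma \ref{stam}, $u$ is bounded above. Now apply Lemma \ref{local}(c) to $(\sup u-u,-\sigma)$, with a fixed small $r$, and bound the infimum by the average. This shows that $u$ is bounded below.
\end{proof}

\section{Proof of the main theorem}
We divide the proof into four claims. Subtracting constants from $f$ and $u$, we may assume that $\io f\,dx=0$. Every weak solution then has $\io u\,dx=0$.

\begin{clm}\label{c1}
For each $\tau\in(0,1]$ there are $u_\tau\in W^{1,p}(\Omega)\cap C(\ob)$ of mean zero, $\sigma_\tau\in\partial_zE(\nabla u_\tau)$ and $\rho_\tau\in W^{1,2}(\Omega)$ such that
\begin{equation}\label{app}
-\Delta\rho_\tau+\tau\ln\rho_\tau=f-au_\tau,\qquad-\mdiv\sigma_\tau=\ln\rho_\tau,\qquad\tau\|\ln\rho_\tau\|_\infty\le\|f-au_\tau\|_\infty .
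\end{equation}
\end{clm}
\begin{proof}
Let $\mathcal X$ be the space of functions in $C(\ob)$ with mean zero. Given $v\in\mathcal X$, take any $M\ge\|f-av\|_\infty/\tau$. Let $l$ be an increasing bi-Lipschitz function on $\mathbb R$ that equals $\ln$ on $[e^{-M},e^M]$. The equation $-\Delta\rho+\tau l(\rho)=f-av$ has a unique solution, by convex minimization. The test functions $(\rho-e^M)^+$ and $(e^{-M}-\rho)^+$ show that $|\ln\rho|\le M$, so $l(\rho)=\ln\rho$. Integrating the equation gives $\io\ln\rho\,dx=0$. Let $B(v)$ be the minimizer in Lemma \ref{var}(a) for $\mu=\ln\rho$.

By the energy estimate and Lemma \ref{local}(b), $B$ maps bounded subsets of $\mathcal X$ into bounded subsets of $W^{1,p}(\Omega)$ and of a H\"older space. By monotonicity, $v\mapsto\ln\rho$ is continuous into $L^2(\Omega)$. Since the minimizer is unique, $B:\mathcal X\to\mathcal X$ is continuous and compact.

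Suppose that $v=tB(v)$ with $0<t\le1$. As $\tau\ln\rho\le\rho$, Lemma \ref{key} applies to $u=B(v)$ with $\alpha=ta$, $A=\|f\|_\infty$ and $m=0$. It gives $a\|v\|_\infty\le c$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} now provides a fixed point.
\end{proof}

\begin{clm}
There is a weak solution.
\end{clm}
\begin{proof}
Lemma \ref{key} bounds $\|u_\tau\|_\infty$, $\|\nabla u_\tau\|_p$, $\|\rho_\tau\|_1$ and $\|\ln\rho_\tau\|_1$ independently of $\tau$. By \eqref{app}, $|\Delta\rho_\tau|\le c$. In view of Lemma \ref{heat}(b), along a sequence $\tau\to0$ we have:
\begin{itemize}
\item $\rho_\tau\to\rho$ uniformly and weakly in $W^{1,2}(\Omega)$;
\item $u_\tau\to u$ a.e., boundedly, and weakly in $W^{1,p}(\Omega)$;
\item $\sigma_\tau\to\sigma$ weakly in $L^{p/(p-1)}(\Omega)$, and $\ln\rho_\tau\,dx\to\mu$ weakly as measures on $\ob$.
\end{itemize}
Since $\tau\ln\rho_\tau\to0$ in $L^1(\Omega)$, (D2) holds. The functions $\ln\rho_\tau$ are uniformly bounded above, so Fatou's lemma gives $\ln\rho\in L^1(\Omega)$ and $m=\ln\rho\,dx-\mu\ge0$. On $\{\rho>0\}$ they converge locally uniformly, so $m$ vanishes there. Clearly $-\mdiv\sigma=\mu$.

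We must still identify $\sigma$. Let $0\le\xi\in C_c^\infty(\Omega\cap\{\rho>0\})$. Test the equations for $\sigma_\tau$ and $\sigma$ with $\xi u_\tau$ and $\xi u$, respectively. This gives $\io\xi\sigma_\tau\cdot\nabla u_\tau\,dx\to\io\xi\sigma\cdot\nabla u\,dx$. For each $z\in\RN$ we have
$$\io\xi\big(E(z)-E(\nabla u_\tau)-\sigma_\tau\cdot(z-\nabla u_\tau)\big)\,dx\ge0 .$$
By weak lower semicontinuity, the same inequality holds for $u$ and $\sigma$. Since $\rho>0$ a.e., it follows that $\sigma\in\partial_zE(\nabla u)$ a.e. This provides $\varphi$.
\end{proof}

\begin{clm}
Every weak solution satisfies \textup{(i)}, \textup{(ii)} and \textup{(iii)}.
\end{clm}
\begin{proof}
Lemma \ref{key} with $\alpha=a$ bounds $u$, and hence $\Delta\rho=au-f$. Lemma \ref{heat}(b) gives $\rho\in C(\ob)$, $\|\rho\|_\infty\le c$, and
\begin{equation}\label{har}
\rho(x)\le c\big(\rho(y)+|x-y|^2\big)\quad\text{for }x,y\in\ob.
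\end{equation}
The Calder\'on--Zygmund estimate completes the proof of (i).

By \eqref{har}, $\rho\le cd_\Sigma^2$. The measure $m$ is carried by the null set $\{\rho=0\}$. Near a point of $\Omega\setminus\Sigma$ the exponent is the bounded function $\ln\rho$, so $u$ is $C^1$ there by Lemma \ref{tsu}. Near a point of $\Sigma$ the absolutely continuous part $\ln\rho$ of the exponent is unbounded. Thus $\Sigma$ is the singular set.

Now fix $\Omega'\Subset\Omega''\Subset\Omega$, and let constants depend on these sets. For $x\in\Omega'\setminus\Sigma$ put $r=\kappa\sqrt{\rho(x)}$, with $\kappa>0$ small and independent of $x$. Then $r\le1$ and $B_{2r}(x)\subset\Omega''$. By \eqref{har}, $r^2/c\le\rho\le cr^2$ in $B_{2r}(x)$. Hence $m=0$ and $|\ln\rho|\le cr^{-1/2}$ in this ball. Testing with $\xi^pu$, where $\xi$ is a cut-off function, gives $\int_{B_r(x)}|\nabla u|^p\,dy\le cr^{N-p}$. By Lemma \ref{tsu},
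\begin{equation}\label{grad}
|\nabla u|\le c/r\quad\text{in }B_{r/2}(x).
\end{equation}
This finishes the proof of (ii).

Suppose that $f\in C^{0,\gamma}(\Omega'')$ with $0<\gamma<1$. By \eqref{grad}, $r^\gamma[\Delta\rho]_{\gamma,B_{r/2}(x)}\le c$. The Schauder estimate \cite[Theorem 4.6]{GT} gives
$$|D^2\rho(x)|\le c\Big(r^{-2}\sup_{B_{r/2}(x)}\rho+\|\Delta\rho\|_\infty+r^\gamma[\Delta\rho]_{\gamma,B_{r/2}(x)}\Big)\le c .$$
Since $\rho\in W^{2,2}_\loc(\Omega)$ and $|\Sigma|=0$, (iii) follows.
\end{proof}

\begin{clm}\label{c4}
Every weak solution satisfies \textup{(iv)}. Conversely, let $F$ be relatively closed in $\Omega$, and let $m\ge0$ be a finite measure carried by $F$, possibly zero. If $\W_1^{\lambda_F}$ and $\W_1^m$ are bounded, then there is a weak solution with singular set $F$, with the measure $m$, and with $f\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$.
\end{clm}
\begin{proof}
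Given a weak solution, put $b=\ln^+\|\rho\|_\infty$ and $\omega=m+(b-\ln\rho)\,dx$. Apply Lemma \ref{local}(c) to $(\|u\|_\infty-u,-\sigma)$ with $r=\min\{r_0,1/(1+b)\}$. It gives $\W^\omega_{\theta r}\le c$. Since $\omega(\ob)\le c$, we get $\W_1^\omega\le c$. From $\rho\le cd_\Sigma^2$ we have $\lambda_\Sigma\le\omega+c\,dx$, so $\W_1^{\lambda_\Sigma}\le c$.

In particular $\lambda_\Sigma$ is finite. Therefore $|\Omega\cap\{d_\Sigma<r\}|\ln(1/r)\to0$ as $r\to0$. A maximal $2r$-separated subset of $\Sigma$ has at most $cr^{-N}|\Omega\cap\{d_\Sigma<r\}|$ points. The balls of radius $2r$ about these points cover $\Sigma$, which proves the statement on Hausdorff measure.

For the converse let $K=F\cup\po$ and $\rho=t\tilde d_K^{\,4}$. Then
$$|\ln\rho|\le c(t)+4\ln^+(1/d_F)+4\ln^+(1/d_{\po}).$$
The last term lies in every $L^q(\Omega)$, $q<\infty$, because $\po$ is Lipschitz. So $|\ln\rho|\,dx$ has a bounded Wolff potential. Choose $t>0$ with $\io\ln\rho\,dx=m(\ob)$ and apply Lemma \ref{real}. Since $\rho\in C^3(\ob)$, the function $f=au-\Delta\rho$ lies in $W^{1,p}(\Omega)\cap L^\infty(\Omega)$. By (ii), the singular set is $F$.
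\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Sharpness of the main theorem}
We prove the four parts of Theorem \ref{sharp} in turn. We may assume that $B_{4R}(0)\subset\Omega$ for some $R\le1$. Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge0$ and $\zeta=1$ on $B_{3R}(0)$.

Given $\ell_0=1$ and $0<\ell_j<\ell_{j-1}/2$, let $C(\ell_j)\subset[0,1]$ be the symmetric Cantor set whose $j$th generation consists of $2^j$ intervals of length $\ell_j$. It has $2^{j-1}$ gaps of generation $j$, each of length $g_j=\ell_{j-1}-2\ell_j$. Its natural probability measure gives mass at most $3\cdot2^{-j}$ to any interval of length at most $\ell_j$.

\begin{proof}[Proof of \textup{(a)}]
Let $C=C(2^{-j}(j+1)^{-1-\ve})$. This is a null set, and $g_j$ is comparable to $2^{-j}j^{-2-\ve}$. Hence
$$\int_{\mathbb R}\ln^+(1/d_C)\,ds\le c+c\sum_jj\,2^jg_j<\infty.$$
Let $F$ be a small similar copy of $C\times[0,1]^{N-1}$ inside $\Omega$. By Fubini's theorem $\lambda_F(B_r(x))\le cr^{N-1}$, so $\W_1^{\lambda_F}$ is bounded. Thus $F$ is a singular set. The natural product measure on $F$ gives mass at most $cr^N\ln^{1+\ve}(1/r)$ to balls of small radius $r$. The mass distribution principle yields the first assertion.

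For the second, apply Lemma \ref{real} with $m=0$ and $\rho=t(\tilde d_K^{\,4}+\zeta|x|^2)$, where $K=\{0\}\cup\po$ and $t$ is chosen so that $\io\ln\rho\,dx=0$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
\emph{Step 1: the example.} Let $C=C(2^{-j}e^{-\sqrt j})$, a null set of Hausdorff dimension one, and let $\gamma=1/(4N+1)$. We define a function $h$ on $\mathbb R$ that vanishes exactly on $C$. On a gap $(s_1,s_2)$ of generation $j$ and length $g=g_j$, put
$$t=(s-s_1)(s_2-s)/g^2,\qquad h(s)=\exp(-j^2-t^{-\gamma}).$$
Outside $[0,1]$ put $g=1$, $t=\operatorname{dist}(s,[0,1])$ and $h=\exp(-\chi(t)t^{-\gamma})$. Here $\chi$ is a smooth cut-off function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Since $c^{-j}\le g_j\le2^{1-j}e^{-\sqrt{j-1}}$ and $4N\gamma<1$, we have $h\in C^\infty(\mathbb R)$ and $\ln h\in L^{4N}(\mathbb R)$.

Let $\rho_0(x)=\kappa h((|x|-R)/\ell)$, where $\kappa$ is determined by $\io\ln\rho_0\,dx=0$. As $\ell\to0$ we have $\|\ln\rho_0\|_N\to0$. Fix $\ell<R/(2N)$ with $c_\Omega\|\ln\rho_0\|_N\le\beta_0/2$. By \eqref{sob} and the Hahn--Banach theorem, there is $\sigma_0$ with $|\sigma_0|\le\beta_0/2$ and $-\mdiv\sigma_0=\ln\rho_0$. Hence $(0,\rho_0,\sigma_0/\beta_0)$ is a weak solution for $f=-\Delta\rho_0\in C_c^\infty(\Omega)$ and every $a$. Its singular set $K=\{x:|x|\in R+\ell C\}$ has dimension $N$.

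\emph{Step 2: comparison with another solution.} Let $a\le1$, and let $(u,\rho,\varphi)$ be any weak solution with this $f$. From now on constants do not depend on $a$. Put
$$S=\sup u,\qquad w=S-u,\qquad\delta=aS,\qquad\eta=\rho-\rho_0 .$$
Then $\io u\,dx=0$, $\Delta\eta=au\le\delta$, and $\eta\ge0$ on $K$. Lemmas \ref{key} and \ref{heat}(b) give $\|\rho\|_\infty\le c$ and $\delta\le ca^{1-1/p}$. So $\delta$ is small when $a$ is small. Also $\min\eta\le0$, since otherwise $m=0$ and $0=\io\ln\rho\,dx>\io\ln\rho_0\,dx=0$. If $S=0$, it follows that $u=0$ and $\eta=0$. We suppose that $S>0$, put $L=\ln(1/\delta)$, and derive a contradiction for small $a$.

Lemma \ref{heat}(a), applied to $\eta-\min\eta$, gives $\|\eta^+\|_1\le c\delta$. The test function $1$ shows that
$$J:=\io\ln^+\frac\rho{\rho_0}\,dx=\io\ln^+\frac{\rho_0}\rho\,dx+m(\ob).$$
Where $\rho_0\ge\sqrt\delta$, the first integrand is at most $\eta^+/\sqrt\delta$. Elsewhere it is at most $c|\ln\rho_0|\le cL^{1-4N}|\ln\rho_0|^{4N}$. Thus
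\begin{equation}\label{u1}
J\le cL^{1-4N}.
\end{equation}

On each component of $\Omega\setminus K$ let $G$ solve $-\Delta G=1$, with $G=0$ on $K$ and the Neumann condition on $\po$. The maximum principle gives $\eta\ge-\delta G$. We claim that $G\le cg^2t$. On an annulus $\{r_1<|x|<r_2\}$ this follows from the barrier $(|x|-r_1)(r_2-|x|)$. On the other two components $G$ is bounded, and it is smooth up to the bounding sphere.

Let $D=\{x\in\ob\setminus K:\rho\le\rho_0/2\}$. On $D$ we have $\rho_0\le2\delta G\le c\delta g^2t$. For small $\delta$ we also have $t<\frac12$ there, so $D\cup K\Subset\Omega$. By direct differentiation,
$$|\Delta\rho_0|+|\nabla\rho_0|^2/\rho_0\le c\rho_0g^{-2}t^{-2-2\gamma}\quad\text{on }D .$$
If $t^{-\gamma}\le2L$, the right side is at most $c\delta t^{-1-2\gamma}\le c\delta L^{4N+3}$. If $t^{-\gamma}>2L$, it is at most $c\exp(-t^{-\gamma}/2)\le c\delta$. Therefore
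\begin{equation}\label{u2}
|\Delta\rho_0|+|\nabla\rho_0|^2/\rho_0\le c\delta L^{4N+3}\ \text{ on }D,\qquad\Delta\rho_0=0\ \text{ on }K .
\end{equation}

\emph{Step 3: $w$ has small support.} For small $\delta$,
$$c_\Omega\|\ln^+\rho\|_N\le c_\Omega\big(\|\ln\rho_0\|_N+\|\eta^+\|_N\big)<\beta_0.$$
Let $k$ be a median of $u$. Testing with $(u-k)^+$, and using \eqref{sob} and $\sigma\cdot\nabla u\ge\beta_0|\nabla u|$, we find that $u\le k$. So $k=S$, and $0$ is a median of $w$.

If $\xi$ is a nondecreasing Lipschitz function of $w$, then $(\sigma_0-\sigma)\cdot\nabla\xi\ge\frac{\beta_0}2|\nabla\xi|$. For $\xi=\min\{w/\ve,1\}$ we also have $\io(\sigma_0-\sigma)\cdot\nabla\xi\,dx\le J$. Letting $\ve\to0$ in \eqref{sob} gives $|\{w>0\}|^{1/N'}\le cJ$. Consequently,
\begin{equation}\label{u3}
S=\fint_\Omega w\,dx\le c|\{w>0\}|^{1/N}\|w\|_{N'}\le cJ^{\frac1{N-1}}\|\nabla w\|_1 .
\end{equation}

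\emph{Step 4: conclusion.} Green's formula provides a probability density $\phi_\ve$, supported in $B_\ve(0)$, such that
$$\fint_{B_\ve(x)}\rho\,dy-\rho(x)=c_N\ve^2(\phi_\ve*\Delta\rho)(x).$$
Thus $\phi_\ve*\Delta\rho\ge0$ on $\{\rho=0\}$, a subset of $D\cup K$ that carries $m$. Recall that $aw=\delta+\Delta\rho_0-\Delta\rho$. By \eqref{u2},
$$\limsup_{\ve\to0}\int\phi_\ve*w\,dm\le cSL^{4N+3}J .$$
Let $\psi=\ln^+(\rho_0/(2\rho))$, so that $\ln(\rho_0/\rho)\le\ln2+\psi$. Use as a test function $w$, replaced by the continuous function $\phi_\ve*w$ near the support of $m$, and let $\ve\to0$. This gives
\begin{equation}\label{u4}
\frac{\beta_0}2\|\nabla w\|_1\le\io(\sigma_0-\sigma)\cdot\nabla w\,dx\le cS+\io w\psi\,dx+cSL^{4N+3}J .
\end{equation}
To estimate the last integral, put $\psi_\ve=\ln^+(\rho_0/(2\rho+2\ve))$. By Young's inequality,
$$-\io\psi_\ve\Delta\rho\,dx=\int_{\{\psi_\ve>0\}}\Big(\frac{\nabla\rho\cdot\nabla\rho_0}{\rho_0}-\frac{|\nabla\rho|^2}{\rho+\ve}\Big)dx\le\frac18\int_D\frac{|\nabla\rho_0|^2}{\rho_0}\,dx .$$
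We have $|D|\le J/\ln2$ and $\io\psi\,dx\le J$. Letting $\ve\to0$ and using \eqref{u2}, we obtain $\io w\psi\,dx\le cSL^{4N+3}J$. Now \eqref{u1}, \eqref{u3} and \eqref{u4} yield
$$1\le cJ^{\frac1{N-1}}\big(1+L^{4N+3}J\big)\le cL^{-\frac3{N-1}} .$$
This is false for small $a$, and the proof is complete.
\end{proof}

The last two examples share one geometry. For $k\ge1$ let $R_k=2^{-k}R$ and $z_k=4R_ke_N$. The balls $B^k=B_{R_k}(z_k)$ are disjoint. Suppose that $\mathcal E_k\subset B_{R_k/4}(z_k)$ are solid ellipsoids, and that $m_k\ge0$ are measures on $\partial\mathcal E_k$ with
\begin{equation}\label{mk}
m_k(\RN)\le R_k^N,\qquad\sup_k\sup_x\W_1^{m_k}(x)<\infty .
\end{equation}
Then $\sum_km_k$ has a bounded Wolff potential. Indeed, a point $x$ lies in at most one $B^k$, and the remaining measures give $B_s(x)$ mass at most $\sum_{R_k\le2s}R_k^N\le cs^N$. Moreover, the compact set $F=\{0\}\cup\bigcup_k\partial\mathcal E_k$ satisfies $|\{d_F<s\}|\le cs\ln(1/s)$ for small $s$, by convexity of the $\mathcal E_k$. So $\ln d_F\in L^q(\Omega)$ for all $q<\infty$.

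\begin{proof}[Proof of \textup{(c)}]
Let $\mathcal E_k$ be the ball of radius $r_k<R_k/4$ about $z_k$. Let $m_k$ be the uniform measure on $\partial\mathcal E_k$, with its mass $M_k$ fixed by
$$\W^{m_k}_{R_k}(z_k)=M_k^{\frac1{p-1}}\int_{r_k}^{R_k}s^{\frac{p-N}{p-1}}\frac{ds}s=1 .$$
Then $M_k\le cr_k^{N-p}$. Since $p\le N$, the integral diverges as $r_k\to0$, so we can arrange that $M_k\le R_k^N$. We have $m_k(B_s(x))\le cM_k\min\{1,(s/r_k)^{N-1}\}$. Splitting $\W_1^{m_k}$ at $r_k$ and $R_k$, we see that \eqref{mk} holds.

Claim \ref{c4} provides a weak solution with $m=\sum_km_k$. For large $k$, let $r=R_k/\theta$ and apply Lemma \ref{local}(c) at $z_k$ to $\sup_{B_r(z_k)}u-u$, with $\omega\ge m_k$ as in Claim \ref{c4}. It shows that the essential oscillation of $u$ on $B_r(z_k)$ is at least $1/c-r$. Hence $u$ is discontinuous at $0$.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
We use ellipsoidal coordinates, as in classical potential theory \cite[Chapter VII]{K}. For $L\ge1$ let $\gamma_1=\dots=\gamma_{N-1}=1$ and $\gamma_N=L^2$, and put
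$$q_s(x)=\sum_i\frac{x_i^2}{\gamma_i+s},\qquad D(s)=\prod_i(\gamma_i+s)^{1/2},\qquad I=\int_0^\infty\frac{ds}{D(s)} .$$
The integral $I$ is finite because $N\ge3$. For $\ve\ge0$ define
$$\psi_\ve(x)=\frac1{4I}\int_0^\infty\big(q_s(x)-\ve^2\big)^+\frac{s\,ds}{D(s)}\ge0 .$$
Then $\psi_\ve(x)=\ve^2\psi_1(x/\ve)$ for $\ve>0$, and $\psi_1=0$ on $\mathcal E=\{q_0\le1\}$.

Define $\lambda(x)$ by $q_{\lambda(x)}(x)=1$ outside $\mathcal E$, and let $\lambda=0$ on $\mathcal E$. Outside $\mathcal E$, differentiation gives
$$\Delta q_s=4\frac{D'(s)}{D(s)},\qquad(\nabla q_s)\big|_{s=\lambda}\cdot\nabla\lambda=4,\qquad\Delta\lambda=|\nabla\lambda|^2\frac{D'(\lambda)}{D(\lambda)} .$$
It follows that $\psi_1\in C^2(\RN)$ and
$$\Delta\psi_1=\frac1I\Big(\int_0^\lambda\frac{sD'(s)}{D(s)^2}\,ds+\frac\lambda{D(\lambda)}\Big)=\frac1I\int_0^\lambda\frac{ds}{D(s)}=:1-V .$$
The function $V$ equals $1$ on $\mathcal E$, is harmonic outside $\mathcal E$, and tends to $0$ at infinity. It is thus the equilibrium potential of $\mathcal E$. Consequently, for $\ve>0$, $\Delta^2\psi_\ve$ is a nonnegative measure on $\partial(\ve\mathcal E)$, with mass $c(L)\ve^{N-2}$ and Newtonian potential at most $1$. As $\ve\to0$, $\psi_\ve$ increases to $\psi_0$ locally uniformly. Since $\psi_\ve$ is biharmonic off $\ve\mathcal E$, the convergence holds in $C^\infty_\loc(\RN\setminus\{0\})$.

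The limit is a quadratic form $\psi_0=b_1|x'|^2+b_Nx_N^2$ with $\Delta\psi_0=1$, and
$$4b_N=\frac1{LI}\int_0^\infty\frac s{L^2+s}\,\frac L{D(s)}\,ds .$$
As $L\to\infty$, $L/D(s)$ increases to $(1+s)^{-(N-1)/2}$. If $N=3$, the last integral is at most $2$ and $LI\to\infty$. If $N\ge4$, it tends to $0$ by dominated convergence, while $LI$ has a positive limit. In both cases $b_N\to0$, so $\psi_0\to Q:=|x'|^2/(2N-2)$.

Take $\chi_k\in C_c^\infty(B^k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $B_{R_k/2}(z_k)$. Put
$$\Phi_k=\chi_k\big(\psi_\ve(\cdot-z_k)-Q\big),\qquad\mathcal E_k=z_k+\ve\mathcal E,\qquad m_k=\Delta^2\psi_\ve(\cdot-z_k).$$
Note that $Q(\cdot-z_k)=Q$. For each $k$ choose first $L$ large and then $\ve$ small, so that $\mathcal E_k\subset B_{R_k/4}(z_k)$, $m_k(\RN)\le R_k^N$, and $\|\Phi_k\|_{C^{k+4}}\le2^{-k}$ outside $B_{R_k/2}(z_k)$. For $p=2$ the Wolff potential is at most a constant times the Newtonian one, so \eqref{mk} holds.

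Let $\Phi=\sum_k\Phi_k$. The supports are disjoint and $|\Delta\Phi_k|\le c$. Hence $\Phi\in W^{2,q}(\RN)$ for all $q<\infty$, and $\Delta\Phi$ is bounded. By construction,
\begin{equation}\label{bih}
Q+\Phi\ge0,\qquad Q+\Phi=0\ \text{ on }\{0\}\cup\bigcup_k\mathcal E_k,\qquad\Delta^2\Phi=\sum_km_k+g,\quad g\in C_c^\infty(\Omega).
\end{equation}
Also, $\Delta\Phi=-1$ on each $\mathcal E_k$ and $\Delta\Phi=0$ on $\{x_N<0\}$. So $\Delta\Phi$ is discontinuous at $0$.

Now set $K=F\cup\po$, $m=a^{-1}\sum_km_k$, and $\rho=\zeta Q+\Phi+t\tilde d_K^{\,4}$. Then $\{\rho=0\}=K$, and $\ln\rho\in L^q(\Omega)$ for all $q<\infty$. As $t$ runs through $(0,\infty)$, the integral $\io\ln\rho\,dx$ runs through $\mathbb R$, because $\zeta Q+\Phi=0$ on $\mathcal E_1$. Choose $t$ so that it equals $m(\ob)$. Lemma \ref{real} gives a weak solution with
$$f=v-\Delta\big(\zeta Q+t\tilde d_K^{\,4}\big),\qquad v=au-\Delta\Phi .$$
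In the equation for $v$ the singular measures cancel:
$$-\Delta v=a\beta_0\mdiv\varphi+a\ln\rho+g\quad\text{in }\mathcal D'(\Omega).$$
By the Calder\'on--Zygmund estimate, $v$ and hence $f$ lie in $W^{1,q}_\loc(\Omega)$ for all $q<\infty$. Near $\po$ we have $v=au$, so $f\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Finally, $\Delta\rho-\Delta\Phi$ is continuous, and therefore $\rho\notin C^2(\Omega)$.
\end{proof}

We end with a consequence of \eqref{bih}. Let $\phi$ be a smooth function with $\Delta^2\phi=-g$, and let $Y=Q+\Phi+\phi$. Then $Y\ge\phi$, and $\Delta^2Y$ is a nonnegative measure carried by $\{Y=\phi\}$. Thus $Y$ is a local solution of the biharmonic obstacle problem with a $C^\infty$ obstacle, and $\Delta Y$ is discontinuous. The $C^2$ regularity that Caffarelli and Friedman \cite{CF} proved in the plane therefore fails in every dimension $N\ge3$.

\end{document}
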